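\documentclass[12pt]{article}
\usepackage{times,amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\tp}{\mathrm{top}}

\begin{document}
\title{Algorithmic Cheap Talk in the Crawford--Sobel Model:\\ The Line Versus the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the standard model of \emph{cheap talk}, a \emph{sender} and a \emph{receiver} have quadratic losses, and their ideal actions differ by a fixed bias. Known hardness results for cheap talk use utilities built for the reduction or a cap on the number of signals, so they leave the complexity of this model open.

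We show that the complexity is determined by the dimension. In the plane, with a fixed bias and only the prior as input, it is NP-hard to distinguish games with an almost fully revealing equilibrium from games in which every equilibrium is babbling. On the line, an optimal equilibrium for the sender, the receiver or social welfare can be computed in polynomial time, for all concave supermodular utilities with a one-sided bias. We also prove a prior-free efficiency theorem: for every prior on $[0,1]$ and every bias $b>0$, some exact equilibrium has loss at most $6b$. This is tight up to the constant, extends to general smooth preferences, and yields an approximation scheme for continuous priors. In the plane, the linear bound is false.
\end{abstract}

\section{Introduction}
\label{sec:intro}
How much can a decision maker (the \emph{receiver}) learn from a biased expert (the \emph{sender}) who cannot commit to what she will say, and how hard is it to find out? The first half of this question was posed by Crawford and Sobel~\cite{CS} in 1982. In the best-known form of their model, the receiver wants his action to match the state, the sender wants it to exceed the state by a bias $b$, and both losses are quadratic. This form and its multidimensional version~\cite{Bat} underlie much of the economic literature on communication.

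The second half was taken up by Babichenko, Talgam-Cohen, Xu and Zabarnyi~\cite{BTXZ}. For games given by two arbitrary utility matrices, they prove that approximating the sender-optimal equilibrium within a small constant is NP-hard. They also give algorithms for a constant number of states and for two actions. Their theorem separates cheap talk from Bayesian persuasion~\cite{KG,DX}, where the sender can commit and a linear program suffices.

The reduction of~\cite{BTXZ} tailors both utility functions to a Boolean formula. It therefore does not tell us whether the games that economists actually study are hard. Nor is classical theory of much help for a general prior: the welfare comparisons of~\cite{CS} need a regularity assumption (their Condition~M), and the known results for small biases fix a prior with a positive density. \emph{Our aim is to settle the complexity and the worst-case efficiency of the Crawford--Sobel model on the line for arbitrary priors, and to show that both guarantees break down in the plane.}

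\subsection{Our Model and Results}
In a \emph{quadratic game}, the state $\omega$ and the action $y$ lie in $\R^d$. The receiver loses $\|y-\omega\|^2$ and the sender loses $\|y-\omega-b\|^2$. There is no limit on the number of signals. Ex ante, the two players rank equilibria in the same way, by the \emph{loss} $\E\|y-\omega\|^2$. Table~\ref{tab} summarizes our results for these games.

\begin{table}[h]
\centering
\begin{tabular}{lll}
\toprule
 & Line & Plane\\
\midrule
Best equilibrium, finite prior & polynomial time & NP-hard to beat babbling\\
Its loss, worst bounded prior & $\Theta(|b|)$ & $\Omega(\|b\|^{3/4})$\\
\bottomrule
\end{tabular}
\caption{Quadratic games with a constant bias $b$. The second row is for small $b$.}\label{tab}
\end{table}

Our main negative result (Theorem~\ref{thm:hard}) fixes $d=2$ and $b=(0,1)$. Given a prior on $n$ points of a unit disc, with variance at least $0.49$, it is NP-hard to tell whether some equilibrium has loss at most $2^{-n}$ or every equilibrium is babbling. The gap is thus essentially the entire value of the sender's information. Both utility functions are fixed, and only the prior carries the hard instance.

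On the line, our results hold well beyond quadratic losses. They cover \emph{ordered} games, in which both utilities are concave in the action and supermodular, with finite or continuous action sets.
\begin{enumerate}
\item With finitely many states and a one-sided bias, any non-negative combination of the two players' utilities can be maximized over all mixed equilibria in polynomial time (Theorem~\ref{thm:alg}). A positive result for the receiver or for welfare was left open in~\cite{BTXZ}.
\item A small conflict of interest has a small cost, uniformly over all priors (Theorem~\ref{thm:eff}). If the utilities differ by at most $\delta$, some exact equilibrium is within $6\sqrt\delta$ of the receiver's first best. For smooth, strongly concave utilities, the loss is linear in the bias, even if the bias changes sign. Both rates are tight. In the quadratic game on $[0,1]$ the bound is $6b$, so the textbook uniform prior is the worst one up to a constant factor.
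\item For quadratic games with a piecewise-constant density, there is an additive polynomial-time approximation scheme that outputs exact equilibria (Corollary~\ref{cor:ptas}).
\end{enumerate}
The linear bound is special to the line. In the plane, some priors force a loss of order $\|b\|^{3/4}$ in every equilibrium (Proposition~\ref{pro:circle}).

\subsection{Our Techniques}
The reduction of~\cite{BTXZ} designs the receiver's utility so that all posteriors outside a prescribed list are punished. We also restrict the posteriors to a list, but we must do so through the prior alone. Two features of the plane make this possible.
\begin{enumerate}
\item In a small, flat cluster of states, the action's coordinate along the bias acts as a payment to the sender. Bayes' rule ties these payments to a function that we are free to design. We use it to allow cutoffs between signals only at prescribed sites, and to impose one inequality on the chosen sites.
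\item One distant state, placed where the cluster is almost indifferent about imitating it, imposes the opposite inequality. If that inequality fails, all communication collapses.
\end{enumerate}
Together, the two inequalities express a \texttt{Subset-Sum} equation.

For the efficiency theorem, we start from a uniform grid and let the sender's types switch signals, first upward and then downward. The receiver's loss may grow along the way. We control it by \emph{reweighted} losses that have the same optimal actions as the true one. Under the right weight, a long jump between actions is an improvement, and a short jump costs only $O(b^{3/2})$. Each type jumps $O(b^{-1/2})$ times.

\subsection{Related Literature}
\textbf{Complexity of cheap talk.} Besides~\cite{BTXZ}, the closest work is by Aryal, Termehchy, Vakilian and Winslett~\cite[Theorem~C.3]{ATVW}. They prove NP-hardness of the receiver-optimal equilibrium partition for quadratic utilities in dimension $d\ge3$. Their reduction is from planar $k$-means, and their decision problem allows at most $k$ signals. Theorem~\ref{thm:hard} needs no such cap, holds in the smallest possible dimension, and rules out approximation. Our action space is continuous, so the theorem does not formally contain the normal form result of~\cite{BTXZ}.

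\vspace{2mm}
\noindent\textbf{Ordered games.} Frug~\cite{Frug} proved that with finitely many states, concave utilities and an upward bias, the receiver-optimal equilibrium is partitional. For the receiver, Theorem~\ref{thm:alg} is essentially this fact followed by a standard dynamic program; we extend it to the sender and to welfare. Monotone adjustment of cutoffs, which we use throughout Section~\ref{sec:tract}, appears in Chen and Gordon~\cite{CG}, Gordon et al.~\cite{GKLOS}, and S\'emirat and Forges~\cite{SF}.

\vspace{2mm}
\noindent\textbf{Small conflicts of interest.} Spector~\cite{Spe} and Agastya, Bag and Chakraborty~\cite{ABC} show that almost full revelation becomes possible as preferences converge. Dilm\'e~\cite{Dil} gives a first-order approximation of equilibria for small biases. These are limit results for a fixed prior with a density. To our knowledge, Theorem~\ref{thm:eff} is the first bound that holds for all priors at once. Reweighting a loss without changing its minimizers is a known device in the theory of scoring functions; see Gneiting~\cite{Gne}.

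\vspace{2mm}
\noindent\textbf{Multidimensional cheap talk.} Extra dimensions often help communication~\cite{Bat,CH}. Levy and Razin~\cite{LR} show that a large conflict in one dimension can spill over and obstruct communication in the others. Our cluster uses such a spillover.

\subsection{Paper Organization}
Section~\ref{sec:model} defines the games and the elementary moves used on the line. Section~\ref{sec:hard} contains the negative results for the plane, and Section~\ref{sec:tract} the positive results for the line. Section~\ref{sec:disc} lists open questions. Deferred proofs are in the appendices.

\section{The Model}
\label{sec:model}
\paragraph{Cheap talk games.}
A game is a tuple $\langle A,\Omega,\mu,u_S,u_R\rangle$. The sender (she) sees a state $\omega\in\Omega$ drawn from the prior $\mu$ and sends a signal. The receiver (he) sees only the signal and picks an action in $A$. Both may randomize. In an \emph{equilibrium}, the receiver best responds to his posterior after each signal in use, and no state of the sender prefers another signal in use. For finite priors the signal set is discrete, as in~\cite{BTXZ}. For other priors it may be any standard Borel space, and the conditions hold almost surely. The \emph{loss} of an equilibrium with action $y$ is
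\[
L=\E\Big[\max_{a\in A} u_R(\omega,a)-u_R(\omega,y)\Big].
\]

\paragraph{Quadratic games.}
Here $\Omega\subset A=\R^d$, $u_R=-\|a-\omega\|^2$ and $u_S=-\|a-\omega-b\|^2$. The receiver plays his posterior mean, so we identify signals with the actions they induce. An equilibrium is then a random pair $(\omega,y)$ such that $\E[\omega\mid y]=y$ and $y$ is a nearest point to $\omega+b$ in the support of $y$. The expected utilities are $-L$ for the receiver and $-L-\|b\|^2$ for the sender. An equilibrium is \emph{babbling} if $y$ is constant, in which case $L=\Var(\mu):=\E\|\omega-\E\omega\|^2$. Otherwise it is \emph{informative}.

\begin{observation}\label{obs:sep}
Any two equilibrium actions satisfy $\|y-y'\|^2\ge 2|b\cdot(y-y')|$.
\end{observation}
\begin{proof}
The function $\omega\mapsto\|\omega+b-y'\|^2-\|\omega+b-y\|^2$ is affine. It is non-negative at the states that use $y$, and hence at their mean $y$. This gives $\|y-y'\|^2+2b\cdot(y-y')\ge0$. Now exchange $y$ and $y'$.
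\end{proof}

\paragraph{Ordered games.}
The following class contains the quadratic games on the line, where we may restrict $A$ to an interval containing $\Omega$.

\begin{definition}\label{def:ord}
A game is \emph{ordered} if $\Omega\subset\R$ is compact, $A\subset\R$ is finite or a compact interval, the utilities are continuous, and:
\begin{itemize}
\item $u_S(\omega,\cdot)$ is concave and $u_R(\omega,\cdot)$ is strictly concave;
\item for $a<a'$, both $u_S(\omega,a')-u_S(\omega,a)$ and $u_R(\omega,a')-u_R(\omega,a)$ strictly increase in $\omega$.
\end{itemize}
It is \emph{upward biased} if, in addition, $u_S(\omega,a)-u_R(\omega,a)$ strictly increases in $a$.
\end{definition}

Downward bias is symmetric. If $A$ is finite, the receiver only ever mixes two adjacent actions. We identify such a mixture with a point between them, and extend the utilities by linear interpolation.

\paragraph{Example.}
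Take the quadratic game with the uniform prior on $[0,1]$ and $b>0$. By~\cite{CS}, an equilibrium cuts $[0,1]$ into intervals, each longer than the previous one by $4b$. With $N$ intervals, the loss is
\begin{equation}\label{eq:unif}
\frac1{12N^2}+\frac{b^2(N^2-1)}3\ \ge\ \frac{b(1-b)}3 .
\end{equation}

\subsection{Partitions and Moves}
Fix an ordered game with finitely many states. A \emph{partition} consists of non-zero measures $C_1,\dots,C_N$ (the \emph{cells}) that sum to $\mu$, together with actions $y_1<\dots<y_N$. We require that $y_i$ is a best response to $C_i$, and that the top state of $C_i$ is at most the bottom state of $C_{i+1}$. The partition is \emph{pure} if no state lies in two cells. It is \emph{up-stable} if, for every $i<N$, the sender at the top state of $C_i$ weakly prefers $y_i$ to $y_{i+1}$. It is \emph{down-stable} if, for every $i<N$, the sender at the bottom state of $C_{i+1}$ weakly prefers $y_{i+1}$ to $y_i$. By increasing differences, a partition with both properties is an equilibrium.

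Let $y(C)$ be the largest best response to $C$. By increasing differences, it weakly increases when the normalized measure $C$ increases in first-order stochastic dominance. An \emph{update} replaces each $y_i$ by $y(C_i)$ and merges neighboring cells that have equal actions.

A \emph{down move} is available when the bottom state of some $C_{i+1}$ weakly prefers $y_i$ to $y_{i+1}$. It transfers that state's mass in $C_{i+1}$ to $C_i$, deletes $C_{i+1}$ if it becomes empty, and performs an update. An \emph{up move} similarly transfers the top state of $C_i$ to $C_{i+1}$. A \emph{down sweep} makes down moves that the moving state strictly prefers, until none is left. An \emph{up sweep} is defined in the same way.

\begin{lemma}\label{lem:move}
\begin{enumerate}
\item Updates and down moves preserve up-stability.
\item In an upward-biased game, they weakly increase both players' expected utilities.
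\item In a sweep from a pure partition with $N$ cells, each state moves at most $N-1$ times. An up sweep followed by a down sweep ends at a pure equilibrium.
\end{enumerate}
\end{lemma}
\begin{proof}
A down move adds mass at the top of one cell and removes mass from the bottom of another. So in a down move or an update, the action of every surviving cell weakly increases.

(1) Just before the update, each cell's top state weakly prefers that cell's action to the next cell's action. For the moved state this is the condition for moving. If $C_{i+1}$ was deleted, the moved state was also its top state, and so it weakly prefers $y_{i+1}$ to $y_{i+2}$ as well. Each of these preferences says that a chord of a concave function has non-positive slope. Raising the endpoints of the chord cannot raise its slope.

(2) At the old actions, the transfer weakly helps the sender. It lowers the moved state's action, so by upward bias it also helps the receiver. The update helps the receiver and raises the actions. It therefore also raises $u_S-u_R$, and so helps the sender.

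(3) Moves preserve purity. In a down sweep, the number of cells below a state never grows, and it drops whenever that state moves. Up sweeps are symmetric. The up sweep ends at an up-stable partition. The down sweep keeps it up-stable by (1), and makes it down-stable.
\end{proof}

\section{The Hardness of Cheap Talk in the Plane}
\label{sec:hard}

\begin{theorem}\label{thm:hard}
Consider quadratic games with $d=2$ and $b=(0,1)$. The input is a rational prior $\mu$ on $n$ rational points of a disc of radius $1$, with $\Var(\mu)\ge0.49$. It is NP-hard to distinguish between the following cases:
\begin{enumerate}
\item Some equilibrium has loss at most $2^{-n}$.
\item Every equilibrium is babbling.
\end{enumerate}
\end{theorem}

The theorem extends to $d>2$ by adding zero coordinates. Rotating and scaling the plane transfers it to any other non-zero rational bias, with all losses multiplied by $\|b\|^2$.

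\begin{corollary}\label{cor:hard}
For the games in Theorem~\ref{thm:hard}, it is NP-hard to decide whether an informative equilibrium exists, and to approximate the optimal loss within any constant factor. It is also NP-hard to estimate the best equilibrium utility of the sender, the best one of the receiver, or the best welfare within an additive error of $0.24$.
\end{corollary}

\begin{proof}[Overview of the proof of Theorem~\ref{thm:hard}]
We reduce from \texttt{Subset-Sum}~\cite{Karp}. The input consists of positive integers $v_2,\dots,v_{m-1}$ with sum $V$, and an integer target $v$ with $1\le v\le V$. A \emph{solution} is an index set $J$ such that $v(J):=\sum_{j\in J}v_j$ equals $v$.

We first restate this as a problem about cutting an interval. Let $\epsilon=1/(100V^2)$. The \emph{sites} are the integers $0,1,\dots,m$ and the points $j+\epsilon v_j$ for $2\le j\le m-1$. \emph{Group} $j$ consists of the one or two sites in $[j,j+1)$. For a set $S$ of sites containing $0$ and $m$, let $H(S)$ be the sum of the cubes of the gaps between consecutive points of $S$. Let $J(S)$ be the set of groups with two sites in $S$.

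\begin{lemma}\label{lem:cubes}
If $S$ misses some group, then $H(S)\ge m+1$. Otherwise,
\[
\big|H(S)-m+3\epsilon\, v(J(S))\big|\le\epsilon/4.
\]
\end{lemma}

The proof is in Appendix~\ref{app:cubes}. By the lemma, solving the instance amounts to finding $S$ with $H(S)$ close to $H^*:=m-3\epsilon v$. The main work is to build a game in which every informative equilibrium provides such a set.

\begin{proposition}\label{pro:red}
From a \texttt{Subset-Sum} instance, one can construct in polynomial time a prior as in Theorem~\ref{thm:hard} with the following properties. If the game has an informative equilibrium, the instance has a solution. If the instance has a solution, the game has an equilibrium with loss at most $2^{-n}$.
\end{proposition}

Theorem~\ref{thm:hard} follows at once.
\end{proof}

\subsection{Proof of Proposition~\ref{pro:red}: Encoding Subset Sums in the Prior}

\subsubsection*{Step 1: Constructing the Prior}
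\textbf{Parameters.} Put
\[
e^*=-\frac{H^*}{4m},\qquad \kappa=\frac{\epsilon}{4m},\qquad K=6m^3,\qquad M=\frac{2^m}{\epsilon},\qquad \eta=M^{-c},\qquad \sigma=\eta^3,
\]
where $c$ is a large absolute integer. All these numbers have polynomially many bits. We write $X\approx Y$ if $|X-Y|\le\eta M^{O(1)}$, with an exponent that depends neither on $c$ nor on the instance. Note that $m$, $K$, $1/\epsilon$ and $1/\kappa$ are all at most $M^{O(1)}$. We can therefore fix $c$ so that every relation $\approx$ below has error less than $\kappa/10$.

\vspace{2mm}
\noindent\textbf{The profile $W$.} Give each site $s$ a height $P_s$. Set $P_0=P_m=0$, $P_1=e^*+\kappa+\frac14$, and $P_s=K$ for all other sites. Define a continuous function $W:[0,m]\to\R$ as follows. It equals $P_s$ at each site $s$, equals $-K$ at distance at least $\eta$ from all sites, and is linear in between. Thus $W$ is a deep plateau with a narrow peak at each site. It has at most $6m-6$ linear \emph{pieces}, each of length at least $\eta$. For a piece $I$, let $x_I$ be its midpoint and $Z_I$ its slope. Then $|Z_I|\le2K/\eta$.

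\vspace{2mm}
\noindent\textbf{The states.} For each piece $I$, we create a \emph{cluster state}
\[
\omega_I=\big(\sigma x_I,\ \tfrac12\sigma^2Z_I\big)\qquad\text{with probability}\quad \frac{|I|}{2m}.
\]
We order these states from left to right by $x_I$. The \emph{top} state corresponds to the last piece, $[m-\eta,m]$. The remaining probability $\frac12$ goes to one \emph{far state}
\[
F=\omega_{\tp}+(\varphi,1),\qquad\text{where}\quad \varphi=1+\tfrac12\sigma^2\,(Z_{\tp}-e^*+\kappa).
\]
The cluster lies within $\rho:=2m\sigma$ of the origin, and $F$ lies within $2\rho$ of $(1,1)$. So all states lie in a disc of radius $1$, and $\Var(\mu)\ge0.49$.

\vspace{2mm}
\noindent\textbf{The sender's preferences.} We measure the utility of a cluster state on the scale
\[
\nu_I(y)=Z_I+\frac{1-\|\omega_I+b-y\|^2}{\sigma^2}.
\]
Call a point \emph{local} if it lies in the convex hull of the cluster. We write a local action as $y=(\sigma a,\frac12\sigma^2T)$, so that $0\le a\le m$ and $|T|\le2K/\eta$. Expanding the square gives
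\begin{equation}\label{eq:nu}
\nu_I(y)=T-(a-x_I)^2-\tfrac14\sigma^2(T-Z_I)^2\ \approx\ T-(a-x_I)^2 .
\end{equation}
Thus $T$ acts as a payment. The choice of $\varphi$ gives
\begin{equation}\label{eq:out}
\nu_{\tp}(F)=e^*-\kappa-\tfrac14\sigma^2(Z_{\tp}-e^*+\kappa)^2\ \approx\ e^*-\kappa .
\end{equation}
Finally, $F$ has the largest second coordinate among the states. Hence, for every $y\ne F$ in the convex hull of the states,
\begin{equation}\label{eq:far}
\|F+b-y\|^2=\|F-y\|^2+2b\cdot(F-y)+1>1 .
\end{equation}
That is, the far state strictly prefers the action $F$ to any other posterior mean.

The next lemma says that single crossing holds in the cluster. Its proof is in Appendix~\ref{app:sc}.

\begin{lemma}\label{lem:sc}
\begin{enumerate}
\item Let $y\neq y'$ be local actions with coordinates $(a,T)$ and $(a',T')$, where $a\le a'$. Suppose that each is weakly preferred to the other by some cluster state. Then $a<a'$, $|T'-T|\le4m(a'-a)$, and $\nu_I(y')-\nu_I(y)$ strictly increases in $x_I$.
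\item Let $y$ and $\ell$ be local, and let $y'=pF+(1-p)\ell$ with $\frac12\le p\le1$. Then $\nu_I(y')-\nu_I(y)$ strictly increases in $x_I$.
\end{enumerate}
\end{lemma}

\subsubsection*{Step 2: From an Informative Equilibrium to a Solution}
Fix an informative equilibrium, possibly mixed. We first show that it essentially separates $F$ from the cluster.

\begin{lemma}\label{lem:far}
The far state uses a single action $y_F$, and all other actions in use are local. The probability $q$ that the state is in the cluster and the action is $y_F$ is $O(\rho)$, and only the top state can contribute to it. Moreover, $\nu_{\tp}(y_F)\ge\nu_{\tp}(F)$.
\end{lemma}
\begin{proof}
Suppose that $F$ uses two actions $y\ne y'$. By~\eqref{eq:far}, neither equals $F$. So $y=pF+(1-p)\ell$ and $y'=p'F+(1-p')\ell'$ with $p,p'<1$, where $\ell$ and $\ell'$ are the means of the cluster states using these actions. The affine function
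\[
g(\omega)=\|\omega+b-y'\|^2-\|\omega+b-y\|^2
\]
has gradient $2(y-y')$, and it satisfies $g(F)=0$ and $g(\ell)\ge0\ge g(\ell')$. Hence $g(\ell'')=0$ for some local $\ell''$, and $y-y'$ is orthogonal to $F-\ell''$. Both $y$ and $y'$ are within $2\rho$ of the line through $F$ and $\ell''$, so $\|y-y'\|\le4\rho$. Also, $F-\ell''$ is within $3\rho$ of $(1,1)$, so $|b\cdot(y-y')|\ge\frac12\|y-y'\|$. Observation~\ref{obs:sep} now gives $\|y-y'\|\ge1$, a contradiction.

So $F$ uses one action $y_F=pF+(1-p)\ell$, with $\ell$ local and $p=1/(1+2q)\ge\frac12$. Every other action in use is local, and there is at least one. A cluster state loses $1+O(\rho)$ from a local action, and $1-2p(1-p)+O(\rho)$ from $y_F$. Since some cluster state uses a local action, we get $1-p=O(\rho)$, and so $q=O(\rho)$.

Suppose that a cluster state other than the top one used $y_F$. By Lemma~\ref{lem:sc}(2), the top state would strictly prefer $y_F$ to all local actions in use. Then $q\ge\eta/(2m)$, contradicting $q=O(m\eta^3)$. Therefore $y_F=\omega_{\tp}+p(\varphi,1)$. The top state loses $p^2\varphi^2+(1-p)^2$ from this action. This is at most $\varphi^2$, her loss from $F$.
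\end{proof}

\noindent\textbf{The cutoffs lie at sites.} Order the local actions in use by their first coordinate. By Lemma~\ref{lem:sc}(1), the cluster states choose among them monotonically. An action used by a single state equals that state, and fewer than $n$ actions are used by several states. So the local actions are $y_1,\dots,y_N$ with $N=O(m)$. By monotonicity, there are \emph{cutoffs}
\[
0=t_0<t_1<\dots<t_N=m-2mq
\]
such that the pair $(\omega_I,y_i)$ has probability $|I\cap[t_{i-1},t_i]|/(2m)$. Let $h_i=t_i-t_{i-1}$, and let $(a_i,T_i)$ be the coordinates of $y_i$. Since $y_i$ is a posterior mean and $Z_I$ is the slope of $W$,
\begin{equation}\label{eq:bayes}
h_iT_i=W(t_i)-W(t_{i-1}).
\end{equation}
We have $W(t_0)=0$, $t_N>m-\eta$, and $W(t_N)=-2mqK/\eta\approx0$. So a weighted average of the $T_i$ is $\approx0$. By Lemma~\ref{lem:sc}(1), any two of them differ by at most $4m^2$. Thus $|T_i|\le5m^2$, and $|W(t_i)|\le5m^3<K$ for all $i$. No cutoff can therefore lie on the plateau: \emph{every cutoff is at distance less than $\eta$ from a site.}

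Let $S$ be the set of these sites. It contains $0$ and $m$. Pieces that lie inside $[t_{i-1},t_i]$ have their midpoints as their means, and pieces that are cut have length $\eta$. Therefore,
\begin{equation}\label{eq:mid}
\Big|a_i-\frac{t_{i-1}+t_i}2\Big|\le\eta .
\end{equation}

\noindent\textbf{A conserved quantity.} For $0<i<N$, consider the pieces immediately to the left and to the right of $t_i$, which may coincide. Their midpoints are within $\eta$ of $t_i$. The left one uses $y_i$ and the right one uses $y_{i+1}$. By~\eqref{eq:nu} and~\eqref{eq:mid}, their incentive constraints give
\[
T_i-\tfrac14h_i^2\ \approx\ T_{i+1}-\tfrac14h_{i+1}^2 .
\]
Put $e=T_N-\frac14h_N^2$. Then $T_i\approx e+\frac14h_i^2$ for all $i$, and summing~\eqref{eq:bayes} yields
\begin{equation}\label{eq:W}
W(t_j)\ \approx\ e\,t_j+\frac14\sum_{i\le j}h_i^3 .
\end{equation}
Taking $j=N$ and rounding each cutoff to its site, we obtain $e\approx-H(S)/(4m)$.

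\vspace{2mm}
\noindent\textbf{The two inequalities.} The top state uses $y_N$, and $\nu_{\tp}(y_N)\approx e$. By Lemma~\ref{lem:far},
\[
\nu_{\tp}(y_N)\ge\nu_{\tp}(y_F)\ge\nu_{\tp}(F)\approx e^*-\kappa .
\]
It follows that $H(S)\le H^*+2\epsilon$. This is less than $m+1$, so $S$ meets every group by Lemma~\ref{lem:cubes}. In particular, some cutoff $t_j$ is within $\eta$ of the site $1$. There are no sites between $0$ and $1$, so~\eqref{eq:W} gives $W(t_j)\approx e+\frac14$. On the other hand, $W(t_j)\le P_1=e^*+\kappa+\frac14$. It follows that $H(S)\ge H^*-2\epsilon$.

Combining the two inequalities with Lemma~\ref{lem:cubes}, we get $3\epsilon\,|v(J(S))-v|\le\frac94\epsilon$. Since $v(J(S))$ and $v$ are integers, $J(S)$ is a solution.

\subsubsection*{Step 3: From a Solution to an Equilibrium}
Let $J$ be a solution. Let $S$ consist of the integer sites and the sites $j+\epsilon v_j$ for $j\in J$. List them as $0=s_0<s_1=1<\dots<s_N=m$. Put $e=-H(S)/(4m)$, so that $|e-e^*|\le\kappa/4$ by Lemma~\ref{lem:cubes}. Define
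\[
T_i^0=e+\tfrac14(s_i-s_{i-1})^2,\qquad w_j^0=\sum_{i\le j}(s_i-s_{i-1})\,T_i^0 .
\]
Then $w_N^0=0$, $|w_j^0|\le m$, and $w_1^0=e+\frac14\le P_1-\frac34\kappa$. These values describe an approximate equilibrium. We make it exact by a fixed point argument.

Let $Q$ be the box of vectors $w\in\R^{N-1}$ with $|w_j-w_j^0|\le\kappa/2$ for all $j$. For $w\in Q$, we have $-K<w_j<P_{s_j}$. So there is a unique $t_j$ in the interior of the piece $I_j=[s_j-\eta,s_j]$ with $W(t_j)=w_j$. Set $t_0=0$ and $t_N=m$. As in Step~2, these cutoffs define lengths $h_i$ and posterior means $y_i$ with coordinates $(a_i,T_i)$. These satisfy~\eqref{eq:bayes} and~\eqref{eq:mid}, and depend continuously on $w$.

For a local action $y$ with coordinates $(a,T)$, write $\gamma_j(y)=T-\nu_{I_j}(y)$. Let $T'_1,\dots,T'_N$ be the unique numbers such that
\[
\sum_ih_iT'_i=0\qquad\text{and}\qquad T'_{j+1}-T'_j=\gamma_j(y_{j+1})-\gamma_j(y_j)\quad\text{for }1\le j<N .
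\]
Define $\Phi(w)_j=\sum_{i\le j}h_iT'_i$. By~\eqref{eq:nu} and~\eqref{eq:mid}, $T'_{j+1}-T'_j\approx T^0_{j+1}-T^0_j$. Also, $\sum_ih_iT_i^0\approx0$. Hence $T'_i\approx T_i^0$ and $\Phi(w)_j\approx w_j^0$. So the continuous map $\Phi$ sends $Q$ into itself, and it has a fixed point by Brouwer's theorem.

At the fixed point, the sequences $(h_iT'_i)$ and $(h_iT_i)$ have the same partial sums, so $T'=T$. This says that the state $\omega_{I_j}$ is exactly indifferent between $y_j$ and $y_{j+1}$, for each $j<N$. Let the cluster signal according to these cutoffs, and let $F$ reveal itself. The receiver's actions are posterior means by construction. We check the sender's constraints.
\begin{itemize}
\item We have $a_j<a_{j+1}$. By Lemma~\ref{lem:sc}(1), states to the left of $I_j$ prefer $y_j$ to $y_{j+1}$, and states to its right prefer $y_{j+1}$ to $y_j$. So every cluster state uses a best action among $y_1,\dots,y_N$.
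\item We have $\nu_{\tp}(y_N)\approx e\ge e^*-\kappa/4$. By~\eqref{eq:out}, the top state prefers $y_N$ to $F$. By Lemma~\ref{lem:sc}(2), so does every cluster state.
\item The far state does not deviate, by~\eqref{eq:far}.
\end{itemize}
This is an equilibrium. Its loss is at most $(2\rho)^2\le2^{-6m}\le2^{-n}$, which completes the proof of Proposition~\ref{pro:red}.\qed

\subsection{The Cost of a Small Bias in the Plane}
The plane also differs from the line in how much can be communicated. The next bound should be compared with Corollary~\ref{cor:6b}.

\begin{proposition}\label{pro:circle}
There is a constant $c_0>0$ with the following property. For every sufficiently small $t>0$, there is a prior on the unit circle such that every equilibrium of the quadratic game with bias $(0,t)$ has loss at least $c_0\,t^{3/4}$.
\end{proposition}

The prior is a slight tilt of the uniform one. The sender's envelope condition then forces the posteriors to have a third central moment of order $t$. The proof is in Appendix~\ref{app:circle}.

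\section{Tractable Cases}
\label{sec:tract}
We now turn to the line, where the ordering of states gives both efficient algorithms and efficient equilibria.

\subsection{A Finite Number of States}

\begin{theorem}\label{thm:alg}
Consider an upward-biased ordered game with $n$ states. For every equilibrium, there is a pure partition equilibrium that is weakly better ex ante for both players. For any $\alpha_S,\alpha_R\ge0$, an equilibrium maximizing $\E[\alpha_Su_S+\alpha_Ru_R]$ can be found with $O(n^2)$ best-response computations and $O(n^3)$ utility evaluations and arithmetic operations.
\end{theorem}

In particular, the problem is solvable in polynomial time for normal form games of this kind and for quadratic games on the line.

\begin{proof}
Take any equilibrium and merge signals that induce the same action. By strictly increasing differences, higher actions are used by weakly higher states. Fewer than $n$ actions are therefore used by several states. An action used by a single state $\omega$ maximizes $u_R(\omega,\cdot)$. By upward bias, $u_S(\omega,\cdot)$ strictly increases on the set of such maximizers, so each state has at most one action of this kind. The equilibrium is thus a partition, and it is up-stable.

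Perform an update. If some state lies in two cells, it is the top state of some $C_i$ and the bottom state of $C_{i+1}$. By up-stability, it can make a down move, and this reduces the sum of the cells' support sizes. Repeat until the partition is pure, and then perform a down sweep. By Lemma~\ref{lem:move}, the result is a pure equilibrium with actions $y(C_i)$, and neither player is worse off.

It remains to optimize over such equilibria. Form a directed acyclic graph whose vertices are the $O(n^2)$ intervals $C$ of states. The weight of $C$ is its contribution to the objective under the action $y(C)$. Add an edge from $C$ to an interval $C'$ that starts immediately after it, provided that $y(C)<y(C')$ and neither of the two states at the boundary prefers the other interval's action. There are $O(n^3)$ edges. The equilibria in question are exactly the paths that cover all states. Dynamic programming finds the heaviest one.
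\end{proof}

\subsection{A Prior-Free Bound on the Loss}
The next theorem assumes nothing about the prior or about the direction of the bias.

\begin{theorem}\label{thm:eff}
Consider an ordered game with an arbitrary prior.
\begin{enumerate}
\item If $0\le u_R\le1$ and $|u_S-u_R|\le\delta$ for some $\delta>0$, then some equilibrium has loss at most $6\sqrt\delta$.
\item Suppose that $A=[0,1]$, and that each $u_R(\omega,\cdot)$ is twice continuously differentiable, has a critical point $r(\omega)\in[0,1]$, and satisfies $0<\lambda\le-\partial_a^2u_R\le\Lambda$. Suppose also that $u_S-u_R$ is $\beta$-Lipschitz in the action, for some $\beta>0$. Then some equilibrium with at most $\lceil\frac12\sqrt{\lambda/\beta}\,\rceil$ signals has loss at most $8(\Lambda/\lambda)\beta$. If the game is upward biased, the bound improves to $3(\Lambda/\lambda)\beta$.
\end{enumerate}
For a finite prior, these equilibria are reached by two sweeps from an explicit partition.
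\end{theorem}

In the quadratic game, $\lambda=\Lambda=2$ and $\beta=2b$. Together with~\eqref{eq:unif}, this determines the worst-case loss up to a constant factor.

\begin{corollary}\label{cor:6b}
For every prior on $[0,1]$ and every $b>0$, the quadratic game has an equilibrium with loss at most $6b$. For the uniform prior, every equilibrium has loss at least $b(1-b)/3$.
\end{corollary}

Part~(1) is also tight up to the constant (Appendix~\ref{app:tight}). It implies that in ordered games, the power to commit is worth at most $6\sqrt\delta+2\delta$ to the sender.

\begin{proof}[Proof of Theorem~\ref{thm:eff}]
We treat finite priors here and pass to the limit in Appendix~\ref{app:limit}. In both parts, we split the states into at most $N$ intervals and perform an update. We then run an up sweep and a down sweep. By Lemma~\ref{lem:move}(3), this ends at an equilibrium, and each state moves at most $N-1$ times per sweep. Let $L_0$, $L_1$ and $L_2$ be the losses before, between and after the sweeps.

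\vspace{2mm}
\noindent\textbf{Part (1).} The function $G(\omega)=u_R(\omega,\max A)-u_R(\omega,\min A)$ is non-decreasing, with values in $[-1,1]$. Group the states by which of $N$ equal subintervals of $[-1,1]$ contains $G(\omega)$. If $\omega_0$ is the bottom state in the cell of $\omega$, then $u_R(\omega,\cdot)-u_R(\omega_0,\cdot)$ is non-decreasing and varies by at most $2/N$. So an ideal action for $\omega_0$ loses at most $2/N$ at $\omega$. Hence $L_0\le2/N$.

When a state $\omega$ moves, the sender gains at the current actions, so the receiver loses at most $2\delta\mu(\omega)$. Updates only help him. Therefore $L_2\le2/N+4\delta(N-1)$. Taking $N=\lceil1/\sqrt{2\delta}\,\rceil$ gives $L_2\le4\sqrt{2\delta}\le6\sqrt\delta$.

\vspace{2mm}
\noindent\textbf{Part (2).} Group the states by which of $N$ equal subintervals of $[0,1]$ contains $r(\omega)$. Playing the midpoints shows that $L_0\le\Lambda/(8N^2)$.

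For a continuous weight $w:[0,1]\to[1,2]$, define the \emph{reweighted loss}
\[
R_w(\omega,a)=\int_a^{r(\omega)}w(t)\,\partial_au_R(\omega,t)\,dt .
\]
The derivative $\partial_au_R(\omega,\cdot)$ has constant sign between $a$ and $r(\omega)$. So $R_w$ lies between the true loss and twice the true loss. Moreover, $\partial_aR_w=-w(a)\,\partial_au_R$. Hence the receiver's best response to any cell also minimizes that cell's reweighted loss, and updates never increase $\E R_w$.

During the up sweep, use $w(t)=2-t$. Suppose that $\omega$ moves from the action $y$ to $y'=y+h$. Let $\bar y$ be the midpoint of these actions, and let $f=\partial_au_R(\omega,\cdot)$. Since the sender gains, $\int_y^{y'}f\ge-\beta h$. Since $f'\le-\lambda$, we have $\int_y^{y'}(t-\bar y)f(t)\,dt\le-\lambda h^3/12$. Therefore,
\begin{align*}
R_w(\omega,y')-R_w(\omega,y)&=-w(\bar y)\int_y^{y'}f(t)\,dt+\int_y^{y'}(t-\bar y)f(t)\,dt\\
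&\le\ 2\beta h-\frac{\lambda h^3}{12}\ \le\ \tau:=\frac{4\beta^{3/2}}{\sqrt\lambda}.
\end{align*}
The last step maximizes over $h\ge0$. Summing over all moves gives $L_1\le2L_0+(N-1)\tau$.

During the down sweep, use $w(t)=1+t$. If $\omega$ moves from $y'$ down to $y$, then $\int_y^{y'}f\le\beta h$, and
\[
R_w(\omega,y)-R_w(\omega,y')=w(\bar y)\int_y^{y'}f(t)\,dt+\int_y^{y'}(t-\bar y)f(t)\,dt\ \le\ \tau .
\]
So $L_2\le2L_1+(N-1)\tau$.

Take $N=\lceil\frac12\sqrt{\lambda/\beta}\,\rceil$. Then $L_0\le\Lambda\beta/(2\lambda)$ and $(N-1)\tau\le2\beta$. This yields $L_1\le3(\Lambda/\lambda)\beta$ and $L_2\le8(\Lambda/\lambda)\beta$. In an upward-biased game, $L_2\le L_1$ by Lemma~\ref{lem:move}(2).
\end{proof}

\subsection{Continuous Priors}
The original model of~\cite{CS} has a continuum of states, so Theorem~\ref{thm:alg} does not apply to it. The prior-free bound shows that few signals always suffice, and this gives an approximation scheme.

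\begin{corollary}\label{cor:ptas}
Fix $\varepsilon>0$. Every quadratic game on $[0,1]$ with $b>0$ has an equilibrium with $O(1/\varepsilon)$ signals whose loss is within $\varepsilon$ of the optimum. If $b$ is rational and the prior has a piecewise-constant density with rational data, an exact equilibrium within $2\varepsilon$ of the optimum can be computed in polynomial time.
\end{corollary}
\begin{proof}
If $b\ge\varepsilon/6$, then every equilibrium has at most $1+3/\varepsilon$ actions, by Observation~\ref{obs:sep}. Otherwise, apply Theorem~\ref{thm:eff}(2) with $\beta=\varepsilon/3$. It gives an equilibrium with loss at most $\varepsilon$ and $O(1/\sqrt\varepsilon)$ signals.

For the algorithm, enumerate the number of cells and, for each cutoff $t_i$, the piece of the density that contains it. There are polynomially many choices. For each choice, the equilibrium conditions are that every cell has positive mass, that $y_i$ is the mean of cell $i$, and that $t_i+b=(y_i+y_{i+1})/2$. Together with an upper bound on the loss, they form a system of polynomial equations and inequalities of bounded degree in $O(1/\varepsilon)$ variables. For a fixed number of variables, one can decide such a system and find a solution in algebraic numbers in polynomial time~\cite{BPR}. Try all bounds on the loss that are multiples of $\varepsilon$ in $[0,1+\varepsilon]$.
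\end{proof}

\section{Discussion}
\label{sec:disc}
\paragraph{The scope of the hardness result.} Theorem~\ref{thm:hard} concerns exact equilibria. Its reduction uses numbers with polynomially many bits, so it does not establish strong NP-hardness. Whether the planar problem remains hard with unary inputs is open. Also, the bias in the hard instances is comparable to the diameter of the support. Scaling handles any smaller bias, but shrinks the additive gap to order $\|b\|^2$.

\vspace{2mm}
\noindent\textbf{Further research on the line.} Theorem~\ref{thm:eff} allows the bias to change sign, while Theorem~\ref{thm:alg} does not. We do not know the complexity of optimal equilibria in ordered games with a two-sided bias. It would also be interesting to find the best constant in Corollary~\ref{cor:6b}.

\vspace{2mm}
\noindent\textbf{Efficiency in higher dimensions.} Proposition~\ref{pro:circle} rules out a linear prior-free bound in the plane. We leave open whether the best loss, in the worst case over priors on the unit disc, tends to zero at all as the constant bias vanishes.

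\begin{thebibliography}{99}
\small
\bibitem{ABC} M. Agastya, P. K. Bag, and I. Chakraborty. Proximate preferences and almost full revelation in the Crawford--Sobel game. \emph{Economic Theory Bulletin}, 3(2), 2015.
\bibitem{ATVW} N. Aryal, A. Termehchy, A. Vakilian, and M. Winslett. Learning with conflicts of interest. arXiv:2605.15504, 2026.
\bibitem{BTXZ} Y. Babichenko, I. Talgam-Cohen, H. Xu, and K. Zabarnyi. Algorithmic cheap talk. arXiv:2311.09011, 2023.
\bibitem{BPR} S. Basu, R. Pollack, and M.-F. Roy. On the combinatorial and algebraic complexity of quantifier elimination. \emph{Journal of the ACM}, 43(6), 1996.
\bibitem{Bat} M. Battaglini. Multiple referrals and multidimensional cheap talk. \emph{Econometrica}, 70(4), 2002.
\bibitem{CH} A. Chakraborty and R. Harbaugh. Persuasion by cheap talk. \emph{American Economic Review}, 100(5), 2010.
\bibitem{CG} Y. Chen and S. Gordon. Information transmission in nested sender--receiver games. \emph{Economic Theory}, 58(3), 2015.
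\bibitem{CS} V. P. Crawford and J. Sobel. Strategic information transmission. \emph{Econometrica}, 50(6), 1982.
\bibitem{Dil} F. Dilm\'e. Strategic communication with a small conflict of interest. \emph{Games and Economic Behavior}, 134, 2022.
\bibitem{DX} S. Dughmi and H. Xu. Algorithmic Bayesian persuasion. In \emph{STOC}, 2016.
\bibitem{Frug} A. Frug. A note on optimal cheap talk equilibria in a discrete state space. \emph{Games and Economic Behavior}, 99, 2016.
\bibitem{Gne} T. Gneiting. Making and evaluating point forecasts. \emph{Journal of the American Statistical Association}, 106(494), 2011.
\bibitem{GKLOS} S. Gordon, N. Kartik, M. P.-Y. Lo, W. Olszewski, and J. Sobel. Effective communication in cheap-talk games. Working paper, 2024.
\bibitem{KG} E. Kamenica and M. Gentzkow. Bayesian persuasion. \emph{American Economic Review}, 101(6), 2011.
\bibitem{Karp} R. M. Karp. Reducibility among combinatorial problems. In \emph{Complexity of Computer Computations}, 1972.
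\bibitem{LR} G. Levy and R. Razin. On the limits of communication in multidimensional cheap talk: A comment. \emph{Econometrica}, 75(3), 2007.
\bibitem{SF} S. S\'emirat and F. Forges. Converging better response dynamics in sender-receiver games. \emph{Mathematics of Operations Research}, doi:10.1287/moor.2024.0535.
\bibitem{Spe} D. Spector. Pure communication between agents with close preferences. \emph{Economics Letters}, 66(2), 2000.
\end{thebibliography}

\appendix
\section{Omitted Proofs in Section~\ref{sec:hard}}

\subsection{Proof of Lemma~\ref{lem:cubes}}\label{app:cubes}
Call a gap \emph{long} if its endpoints are in different groups, and write $J=J(S)$. The long gaps have total length $m-\epsilon v(J)$. Note that $\epsilon V\le1/100$.

If $S$ misses a group, there are at most $m-1$ long gaps. Since $h^3\ge3h-2$ for all $h\ge0$,
\[
H(S)\ge3(m-\epsilon V)-2(m-1)\ge m+1 .
\]
Otherwise, the long gaps are $1+d_1,\dots,1+d_m$, where $\sum_id_i=-\epsilon v(J)$ and $\sum_i|d_i|\le2\epsilon V$. The remaining gaps are $\epsilon v_j$ for $j\in J$. So
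\[
H(S)-m+3\epsilon v(J)=3\sum_id_i^2+\sum_id_i^3+\sum_{j\in J}(\epsilon v_j)^3 .
\]
The right-hand side has absolute value at most $12(\epsilon V)^2+9(\epsilon V)^3\le13\epsilon^2V^2<\epsilon/4$.\qed

\subsection{Proof of Lemma~\ref{lem:sc}}\label{app:sc}
(1) By~\eqref{eq:nu}, we have $\nu_I(y')-\nu_I(y)=D(x_I,Z_I)$ for the affine function
\[
D(x,Z)=(T'-T)\Big(1+\tfrac14\sigma^2(2Z-T-T')\Big)+(a'-a)(2x-a-a').
\]
By assumption, $D$ vanishes at some point in the convex hull of the pairs $(x_I,Z_I)$. At that point, the factor multiplying $T'-T$ is at least $\frac12$, and $|2x-a-a'|\le2m$. So $|T'-T|\le4m(a'-a)$. Since $y\ne y'$, this forces $a<a'$.

If $x_I<x_{I'}$, then $x_{I'}-x_I\ge\eta$ and $|Z_{I'}-Z_I|\le4K/\eta$. Therefore,
\begin{align*}
D(x_{I'},Z_{I'})-D(x_I,Z_I)&=2(a'-a)(x_{I'}-x_I)+\tfrac12\sigma^2(T'-T)(Z_{I'}-Z_I)\\
&\ge(a'-a)(2\eta-8mK\eta^5)>0 .
\end{align*}

(2) Up to a term independent of $I$, the difference $\nu_I(y')-\nu_I(y)$ equals $2\,\omega_I\cdot(y'-y)/\sigma^2$. The vector $y'-y$ has first coordinate at least $\frac13$, and its second coordinate has absolute value at most $2$. If $x_I<x_{I'}$, then $\omega_{I'}-\omega_I$ has first coordinate at least $\sigma\eta$, and its second coordinate has absolute value at most $2K\sigma\eta^2$. The inner product of these two vectors is positive.\qed

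\subsection{Proof of Proposition~\ref{pro:circle}}\label{app:circle}
Write $\omega=(x,z)=(\cos\theta,\sin\theta)$ and $\omega^\perp=(-z,x)$. Let $\langle\cdot\rangle$ denote the uniform average over $\theta$. Give $\mu$ the density $1+t^2x$ with respect to the uniform distribution. Then $\E z=0$ and $\E z^2=\frac12$.

Fix an equilibrium with action $y=(y_1,y_2)$ and loss $L$. We may assume that $L\le\frac18$. Let $Y$ be the support of $y$, and define
\[
U(\theta)=\max_{a\in Y}\Big[\omega\cdot a+t\,a_2-\tfrac12\|a\|^2\Big].
\]
This function is bounded and $1$-Lipschitz, and the equilibrium action attains the maximum almost surely. So $U'(\theta)=y\cdot\omega^\perp$ almost surely. Since $\E[\omega\mid y]=y$, it follows that $\E U'=0$. By periodicity, $\langle U'\rangle=0$ as well. Comparing the two gives $\langle xU'\rangle=0$, and integration by parts gives $\langle zU\rangle=0$. Therefore,
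\[
\E[xU']=O(t^2)\qquad\text{and}\qquad\E[zU]=O(t^2).
\]
On the circle, $xU'=y_2-z\,(\omega\cdot y)$. Since $\E y_2=0$, the first estimate says that $\E[z\,(\omega\cdot y)]=O(t^2)$. Expanding the second one and conditioning on $y$ then gives
\[
\E\big[y_2\|y\|^2\big]=2t\,\E y_2^2+O(t^2).
\]
Now use $\|\omega-y\|^2=1-2\,\omega\cdot y+\|y\|^2$ and condition on $y$ again:
\[
\E\big[\|\omega-y\|^2(z-y_2)\big]=-2\,\E[z\,(\omega\cdot y)]+2\,\E\big[y_2\|y\|^2\big]=4t\,\E y_2^2+O(t^2).
\]
We have $\E y_2^2\ge\frac12-L\ge\frac38$. So for small $t$, we get $\E\|\omega-y\|^3\ge t$.

Let $R\le2$ be the largest distance from a point of the circle to $Y$. Since $y$ is a nearest point of $Y$ to $\omega+(0,t)$, we have $\|\omega-y\|\le R+2t$. Thus $t\le L(R+2t)$, which gives $LR\ge\frac34t$. On the other hand, the distance to $Y$ is at least $R/2$ on an arc of length $R$, and this arc has probability at least $R/(4\pi)$. So $L\ge R^3/(16\pi)$. Together, these bounds give $L^4\ge(3t/4)^3/(16\pi)$.\qed

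\section{Omitted Proofs in Section~\ref{sec:tract}}

\subsection{Proof of Theorem~\ref{thm:eff} for General Priors}\label{app:limit}
Choose finitely supported priors $\mu^k$ on $\Omega$ that converge weakly to $\mu$. Each has an equilibrium with at most $N$ cells and the claimed loss, where $N$ does not depend on $k$. By compactness, we can pass to a subsequence along which the number of cells is constant, each cell $C_i^k$ converges weakly to some $C_i$, and each action $y_i^k$ converges to some $y_i$. The utilities are uniformly continuous, so the following properties pass to the limit:
\begin{itemize}
\item $\sum_iC_i=\mu$, and $y_i$ maximizes $\int u_R(\omega,\cdot)\,dC_i$;
\item $\int\big[\max_ju_S(\omega,y_j)-u_S(\omega,y_i)\big]\,dC_i=0$ for each $i$;
\item the bound on the loss.
\end{itemize}
Discard the cells with $C_i=0$, which only removes options for the sender. Let her send signal $i$ with probability $(dC_i/d\mu)(\omega)$. This is a best response outside a null set of states, and on that set we let her send any best signal. The result is an equilibrium with the claimed loss.\qed

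\subsection{Tightness of Theorem~\ref{thm:eff}(1)}\label{app:tight}
Let $\Omega=A=[0,1]$ with the uniform prior, and let $0<b\le\frac12$. Put $\psi(t)=(|t|+t^2)/2$, $u_R=1-\psi(a-\omega)$ and $u_S=1-\psi(a-\omega-b)$. This is an ordered game with $0\le u_R\le1$ and $|u_S-u_R|\le2b$.

Since $\psi$ is even and strictly convex, the receiver responds to an interval with its midpoint, and the sender picks the action nearest to $\omega+b$. So the equilibria are those of the example in Section~\ref{sec:model}. Their interval lengths $h_i$ grow by $4b$, so there are $N=O(1/\sqrt b)$ intervals. The loss is at least $\sum_ih_i^2/8\ge1/(8N)=\Omega(\sqrt b)$.\qed

\end{document}
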